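\documentclass[a4paper]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\F}{\mathsf F}
\newcommand{\Data}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}

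\begin{document}

\title{The monodromy of minimizing immersions of hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonsante, Mondello and Schlenker defined minimizing immersions of a closed hyperbolic surface in hyperbolic $3$-manifolds, and proved that they exist when the monodromy is close to a Fuchsian one. We determine all their monodromies. A representation of a closed surface group in $\PSL_2(\C)$ is the monodromy of a minimizing immersion, for some hyperbolic metric on the surface, if and only if it is Fuchsian, or it is Zariski dense and lifts to $\SL_2(\C)$. This is the counterpart of the Gallo--Kapovich--Marden theorem on projective structures. In particular, every incompressible surface in an oriented hyperbolic $3$-manifold is homotopic to a smooth minimizing immersion. Our construction also shows that the complexified energy does not converge to the complex length at the Thurston boundary, and that no neighbourhood of a Fuchsian representation admits minimizing immersions from all hyperbolic metrics.
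\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

This paper answers the following question: which representations of a closed surface group in $\PSL_2(\C)$ are realized by an immersed hyperbolic surface that minimizes the $1$-Schatten energy? Such immersions were known to exist near the Fuchsian locus. We show that the only obstructions are the obvious ones.

\subsection{From minimal Lagrangian maps to minimizing immersions}

Let $S$ be a closed, connected, oriented surface of genus $g\geq2$. By work of Labourie \cite{La} and Schoen \cite{Sc}, any two hyperbolic metrics on $S$ are related by a unique minimal Lagrangian diffeomorphism isotopic to the identity. Bonsante, Mondello and Schlenker \cite{BMS} extended this notion to $3$-dimensional targets.

Fix a hyperbolic metric $h$ on $S$, with area form $\omega_h$, and a representation $\rho:\pi_1(S)\to\PSL_2(\C)$. A smooth $\rho$-equivariant map $f:\widetilde S\to\HH^3$ pulls the metric of $\HH^3$ back to $h(b\,\cdot,b\,\cdot)$, for a unique non-negative $h$-self-adjoint operator $b$. Its \emph{$1$-Schatten energy} is
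\[
F(f)=\int_S\tr(b)\,\omega_h .
\]
A \emph{minimizing immersion} of $(S,h)$ with \emph{monodromy} $\rho$ is an immersion that minimizes $F$ among smooth $\rho$-equivariant maps. For Fuchsian $\rho$ it is the minimal Lagrangian map onto the invariant plane. In \cite{BMS} these immersions are proposed as smooth analogues of pleated surfaces, with $h$ in the role of the pleating lamination.

\subsection{Definitions and notations}

The \emph{datum} of an equivariant immersion with shape operator $a$ is $\phi=b-iJba$, where $J$ is the complex structure of $h$. Let $\Data_h$ be the set of smooth $h$-self-adjoint endomorphisms $\phi$ of $TS\otimes\C$ such that
\[
d^{\nabla^h}\phi=0,\qquad \det\phi=1,\qquad \Re\phi>0 .
\]
Let $\Omega_h$ be the set of conjugacy classes of monodromies of minimizing immersions of $(S,h)$. We use the following results.

\begin{theorem}[Bonsante--Mondello--Schlenker \cite{BMS}]\label{th:BMS}
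\begin{itemize}
\item[(i)] An equivariant immersion is minimizing if and only if its datum lies in $\Data_h$. It is then the only smooth minimizer with its monodromy, and this monodromy fixes no point of $\HH^3\cup\partial\HH^3$.
\item[(ii)] The set $\Omega_h$ is open in the character variety and contains the Fuchsian locus. The function $\F_\C(h,\rho)=\int_S\tr(\phi)\,\omega_h$ is holomorphic in $\rho\in\Omega_h$. Its real part is the minimum of $F$, and it is real on the Fuchsian locus.
\item[(iii)] {\rm(\cite{BMS1}; see \cite[Section 5.3]{BMS}.)} Let $t_n\to0$, and suppose that $t_nh_n\to\lambda$, in the sense that $t_n\ell_{h_n}\to i(\lambda,\cdot)$ for a measured lamination $\lambda$. Then $t_n\F_\C(h_n,\rho)\to\ell_\lambda(\rho)$ for every Fuchsian $\rho$.
\end{itemize}
\end{theorem}

Here $\ell_\lambda$ is the length of $\lambda$. Its holomorphic extension from the Fuchsian locus to quasi-Fuchsian space is the \emph{complex length} $\ell_{\C,\lambda}$.

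We say that $\rho$ is \emph{Zariski dense} if it preserves no point of $\HH^3\cup\partial\HH^3$, no geodesic and no plane. This is Zariski density in $\PSL_2(\C)$ seen as a real group.

\subsection{Main results}

Our main result computes the union of the sets $\Omega_h$.

\begin{mainthm}[Monodromies of minimizing immersions]\label{main:A}
For a representation $\rho:\pi_1(S)\to\PSL_2(\C)$, the following are equivalent.
\begin{itemize}
\item[(i)] For some hyperbolic metric $h$, there is a minimizing immersion of $(S,h)$ with monodromy $\rho$.
\item[(ii)] Either $\rho$ is Fuchsian, or $\rho$ is Zariski dense and lifts to $\SL_2(\C)$.
\end{itemize}
\end{mainthm}

The representation need not be discrete or faithful. The model for this statement is the theorem of Gallo, Kapovich and Marden \cite{GKM}, according to which the monodromies of complex projective structures are the non-elementary representations that lift to $\SL_2(\C)$.

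The holonomy of an oriented hyperbolic $3$-manifold always lifts, and a discrete faithful representation of $\pi_1(S)$ is either Fuchsian or Zariski dense. Hence we obtain the following.

\begin{cor}[Minimizing immersions in $3$-manifolds]
Let $M$ be a complete oriented hyperbolic $3$-manifold. Let $f:S\to M$ be a continuous map such that $f_*$ is injective or has Zariski dense image. Then $f$ is homotopic to a smooth minimizing immersion of $(S,h)$, for some hyperbolic metric $h$. In particular, every quasi-Fuchsian representation belongs to some $\Omega_h$.
\end{cor}

Question 5.2 of \cite{BMS} asks whether Theorem \ref{th:BMS}(iii) extends to quasi-Fuchsian $\rho$, with limit $\ell_{\C,\lambda}(\rho)$, provided that all the minimizing immersions exist. Our second result says that this fails at every point off the Fuchsian locus.

\begin{mainthm}[The complexified energy and the complex length]\label{main:B}
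Let $\rho$ be quasi-Fuchsian and not Fuchsian. There are hyperbolic metrics $h_n$, numbers $t_n\to0$ and a weighted multicurve $\lambda$ such that $t_nh_n\to\lambda$, $\rho\in\Omega_{h_n}$ for all $n$, and
\[
\lim_{n\to\infty} t_n\F_\C(h_n,\rho)=\Re\,\ell_{\C,\lambda}(\rho)\neq\ell_{\C,\lambda}(\rho).
\]
\end{mainthm}

Section 5.1 of \cite{BMS} asks whether $\Omega_h$ contains all quasi-Fuchsian representations, or all almost-Fuchsian ones, or at least a neighbourhood of the Fuchsian locus independent of $h$. We read these as questions about immersions, which are the maps produced in \cite{BMS}. The three answers are negative, so the freedom to choose $h$ in Theorem \ref{main:A} is needed.

\begin{mainthm}[No uniform neighbourhood]\label{main:C}
Let $U$ be any neighbourhood of any Fuchsian representation in the character variety. There is a hyperbolic metric $h$ such that $U\not\subset\Omega_h$.
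\end{mainthm}

\subsection{The method and its sources}

The proof of Theorem \ref{main:A} has three steps.

First we find a pants decomposition whose curves have small, non-zero rotation angles under $\rho$. We start from the decomposition of \cite{GKM} and change it by elementary moves. After many Dehn twists, the complex Fenchel--Nielsen coordinates \cite{Ko,Ta} of $\rho$ have small imaginary parts and very large twists.

Next we deform, in complex directions, a minimal Lagrangian map whose Hopf differential has a very large flat diameter $R$. The size of the deformation must not depend on $R$, and this is the main difficulty. The equation is of Monge--Amp\`ere type, and the natural bound for the inverse of its linearization in weighted H\"older norms grows like $R$. We remove this loss with a norm of Carleson type, an idea borrowed from the work of Koch and Tataru on the Navier--Stokes equations \cite{KT}. We also use an exact identification of the solutions of the linearized equation with weighted harmonic $1$-forms.

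Finally we compute the monodromy of the deformed solutions as $R\to\infty$. This is a simple case of the WKB method of Gaiotto, Moore and Neitzke \cite{GMN}, which Hollands and Neitzke \cite{HN} related to Fenchel--Nielsen coordinates.

\subsection{Structure of the paper}

The three steps occupy Sections \ref{sec:pants}, \ref{sec:deform} and \ref{sec:mon}. Theorems \ref{main:B} and \ref{main:C} are proved in Section \ref{sec:F}, and Section \ref{sec:q} lists some questions. Appendix \ref{sec:app} contains standard estimates for the sinh-Gordon equation.

\section{Pants decompositions with small rotation angles}\label{sec:pants}

In this section $\rho:\pi_1(S)\to\SL_2(\C)$ is a lift of a Zariski dense representation. A closed curve $\gamma$ is \emph{loxodromic} if its trace is not in $[-2,2]$. In that case $\mu(\gamma)$ denotes its eigenvalue of modulus greater than $1$. The \emph{order} of $\gamma$ is the order, possibly infinite, of $\arg\mu(\gamma)$ in $\R/2\pi\Z$. The curves of a pants decomposition are its \emph{cuffs}. Our goal is the following statement.

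\begin{prop}[Small rotation angles]\label{pr:pants}
For every $\epsilon>0$ there is a pants decomposition such that $\rho$ is irreducible on each pair of pants, and each cuff $\gamma_j$ is loxodromic with
\[
\mu(\gamma_j)=-e^{L_j/2},\qquad \Re L_j>0,\qquad 0<\Im L_j<\epsilon .
\]
\end{prop}

\subsection{Elementary moves}

For a pair of pants $P$ with boundary traces $z_1,z_2,z_3$, put
\[
\kappa(P)=z_1^2+z_2^2+z_3^2-z_1z_2z_3-4 .
\]
If $A,X$ are the images of two generators of $\pi_1(P)$, then $\kappa(P)=\tr[A,X]-2$. This vanishes exactly when $\rho$ is reducible on $P$. If $A=\diag(\mu,\mu^{-1})$, then
\begin{equation}\label{eq:kappa}
\kappa(P)=-(\mu-\mu^{-1})^2X_{12}X_{21}.
\end{equation}

\begin{defi}[Good decompositions]
A pants decomposition is \emph{admissible} if its cuffs are loxodromic and $\kappa\neq0$ for all its pairs of pants. It is \emph{good} if moreover the squares of the traces of its cuffs are pairwise distinct.
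\end{defi}

Every non-elementary representation has a pants decomposition with loxodromic cuffs and non-elementary pants groups \cite[Part A]{GKM}. So admissible decompositions exist.

Let $a$ be a cuff of an admissible decomposition. Let $W(a)$ be obtained by gluing, along $a$ only, the pairs of pants adjacent to $a$. Normalize the image of $a$ to be $A=\diag(\mu,\mu^{-1})$ with $\mu=\mu(a)$. We consider the following \emph{families} of simple curves $b_n\subset W(a)$, each of which can replace $a$.
\begin{itemize}
\item If $W(a)$ is a one-holed torus with standard generators $A,B$, take $b_n=A^nB$.
\item If $W(a)$ is a four-holed sphere with boundary generators $X',X,Y,Y'$, where $A=X'X=(YY')^{-1}$, take $b_n=XA^nYA^{-n}$. A second family is obtained by using $Y'$ in place of $Y$. The two families realize the two Whitehead moves on the dual graph.
\end{itemize}
In all cases
\begin{equation}\label{eq:trace}
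\tr b_n=C_+\nu^n+C_0+C_-\nu^{-n},
\end{equation}
where
\[
(\nu,C_+,C_0,C_-)=
\begin{cases}
(\mu,\ B_{11},\ 0,\ B_{22})&\text{for the torus,}\\
(\mu^2,\ X_{21}Y_{12},\ X_{11}Y_{11}+X_{22}Y_{22},\ X_{12}Y_{21})&\text{for the sphere.}
\end{cases}
\]

\begin{lemma}[Large moves]\label{lm:move}
For large $n$, replacing $a$ by $b_n$ gives an admissible decomposition, which is good if the original one was. The accumulation points of $\arg\mu(b_n)$ form a coset of the closed subgroup generated by $\arg\nu$. Moreover, good decompositions exist.
\end{lemma}

\begin{proof}
For the sphere, $C_+C_-\neq0$ by \eqref{eq:kappa}. For the torus, $A$ and $BAB^{-1}$ have no common eigenvector, so all four entries of $B$ are non-zero. Hence $\mu(b_n)\sim\tr b_n\sim C_+\nu^n\to\infty$, which gives the accumulation points.

For each new pair of pants, $\kappa$ is a quadratic polynomial in $\tr b_n$. Its leading coefficient is $1$ for the sphere, and $2-\tr[A,B]\neq0$ for the torus. So $\kappa\ne0$ for large $n$. The new trace is eventually larger in modulus than all the others. Therefore goodness is preserved, and one large move at each cuff turns an admissible decomposition into a good one.
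\end{proof}

\subsection{Cuffs of large order}

The next lemma describes the case in which no move creates a large order.

\begin{lemma}[Bounded orders force reality]\label{lm:real}
Let $a$ be a cuff of a good decomposition. Suppose that, in each family at $a$, the order of $b_n$ stays bounded as $n\to\infty$. Then $\mu(a)^2\in\R$, and:
\begin{itemize}
\item[(i)] if $W(a)$ is a torus, its group preserves a circle in $\partial\HH^3$;
\item[(ii)] if $W(a)=P\cup P'$ is a sphere, then $\kappa(P)\kappa(P')\in\R$, and $C_0/C_+$ is real and non-zero for one of the two families.
\end{itemize}
\end{lemma}

\begin{proof}
Put $Z=C_+\nu^n$ and $E=C_+C_--1$. Solving \eqref{eq:trace} for the eigenvalue gives, for large $n$, a convergent expansion
\begin{equation}\label{eq:exp}
\mu(b_n)/Z=1+C_0Z^{-1}+EZ^{-2}+C_0Z^{-3}+(E-C_0^2)Z^{-4}+\cdots
\end{equation}
Since $\arg\mu(b_n)$ takes finitely many values, $\nu^k>0$ for some $k\geq1$. The argument of $\mu(b_n)/Z$ then takes finitely many values and tends to $0$, so it vanishes for large $n$. When $n$ runs through a residue class modulo $k$, the point $Z$ tends to infinity along a ray. Hence each term of \eqref{eq:exp} is real, for every $n$. If $(C_0,E)\neq(0,0)$, comparing the terms shows that
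\begin{equation}\label{eq:reals}
Z^2,\quad C_+C_-,\quad C_0/Z\quad\text{are real for every }n.
\end{equation}

For the torus, $E=B_{12}B_{21}\neq0$. So $\mu^2$, $B_{11}^2$, $B_{11}B_{22}$ and $B_{12}B_{21}$ are real. After conjugation by a diagonal matrix, $A/\mu$ and $B/B_{11}$ are real matrices. This proves (i).

For the sphere, we claim that $C_0\neq0$ for one family. Since $Y'=Y^{-1}A^{-1}$, we would otherwise have
\[
X_{11}Y_{11}+X_{22}Y_{22}=0,\qquad \mu^{-1}X_{11}Y_{22}+\mu X_{22}Y_{11}=0 .
\]
As $\tr X\neq0$, this forces $Y_{22}=\pm\mu Y_{11}$, and $Y_{11}\neq0$ because $\tr Y\ne0$. The minus sign gives $\tr Y'=-\tr Y$. The plus sign gives $X_{11}=-\mu X_{22}$, hence $\tr X'=-\tr X$. Both are impossible in a good decomposition. Now \eqref{eq:reals} shows that $C_0/C_+$ and $\nu=\mu^2$ are real. Together with \eqref{eq:kappa}, it shows that $\kappa(P)\kappa(P')$ is real.
\end{proof}

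\begin{lemma}[One cuff of large order]\label{lm:one}
For every $N$, some good decomposition has a cuff of order greater than $N$.
\end{lemma}

\begin{proof}
Suppose not. Then Lemma \ref{lm:real} applies to every cuff of every good decomposition. A shortest cycle in the dual graph can be shortened by a Whitehead move until it is a loop. So there is a good decomposition in which some $W(a)$ is a torus, and we fix it.

All cuffs have real $\mu^2$. The invariant $\kappa$ is real on the pair of pants of the torus by (i), hence on every pair of pants by (ii) and connectedness. Thus, on each pair of pants, the three traces have real squares and a real product.

We claim that the group of every $W(a)$ preserves a circle. Only spheres need to be considered, and we name the generators so that $C_0/C_+$ is real and non-zero. Multiply each of $A,X,Y$ by $1$ or $i$ to make its trace real. Then $A$ is real, and $\tr X$, $\det X$, $\tr(AX^{-1})$ are real. So $X_{11}$, $X_{22}$ and $X_{12}X_{21}$ are real, and the same holds for $Y$. Conjugate by a diagonal matrix to make $X$ real. The ratio $C_0/C_+$ is unchanged by these operations, so $Y_{12}$ is real. Hence $Y$ is real, which proves the claim.

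A pants group preserves at most one circle, since its loxodromic elements have at least three fixed points. By the claim, adjacent lifts of pairs of pants to $\widetilde S$ have the same circle. So all lifts have the same circle, and $\rho$ preserves it. This contradicts Zariski density.
\end{proof}

\begin{lemma}[All cuffs of large order]\label{lm:all}
For every $N$, there is a good decomposition all of whose cuffs have order greater than $N$.
\end{lemma}

\begin{proof}
We prove by induction on $k$ that, for every $N$, one can find $k$ such cuffs. The case $k=1$ is Lemma \ref{lm:one}. Let $k<3g-3$, and take a good decomposition with a set $I$ of $k$ cuffs of order greater than $2(N^2+8)$. Choose $c\in I$ and a cuff $a\notin I$ on a common pair of pants. Replace $c$ by a curve $c_n$ from one of its families. In the new decomposition, $c_n$ is a boundary curve of $W(a)$.

If $W(a)$ is a torus, put $D=\tr c_n$. If it is a sphere, choose one family $(b_l)$ at $a$ and put $D=z_1z_2+z_3z_4$. Here $z_1,z_2$ are the boundary traces of $W(a)$ on one side of $b_l$, and $z_3,z_4$ are those on the other side. In both cases $D$ is a polynomial in $\tr c_n$ with coefficients independent of $n$. It has degree $1$ or $2$, since no cuff has trace zero and no two cuffs have opposite traces.

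It follows that $D^2$ can be real along a subsequence only if $\arg\mu(c_n)$ accumulates, along it, in a fixed set of at most $8$ points. There are at most $N^2$ angles of order at most $N$. By Lemma \ref{lm:move}, $\arg\mu(c_n)$ has more than $N^2+8$ accumulation points. So we can fix a large $n$ such that $c_n$ has order greater than $N$ and $D^2\notin\R$.

It remains to replace $a$ by a curve of $W(a)$ of order greater than $N$, keeping the decomposition good. Suppose this is impossible. For a torus, Lemma \ref{lm:real}(i) makes the commutator trace $D$ real, a contradiction. For a sphere, apply Lemma \ref{lm:real} to the cuff $b_l$, for each large $l$. It shows that $x=\tr b_l$ lies in $\R\cup i\R$ and that
\[
(x^2-z_1z_2x+z_1^2+z_2^2-4)(x^2-z_3z_4x+z_3^2+z_4^2-4)\in\R .
\]
This polynomial is therefore real on all of $\R$ or on all of $i\R$. Its cubic coefficient $-D$ then has real square, again a contradiction.
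\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:pants}]
Apply Lemma \ref{lm:all} with $N$ large. By Lemma \ref{lm:move} we can replace each cuff in turn by a curve with $\arg\mu\in(\pi,\pi+\epsilon/2)$, keeping the decomposition good.
\end{proof}

\section{Complex deformations of large minimal Lagrangian maps}\label{sec:deform}

In this section we construct a family of minimal Lagrangian maps depending on a large parameter $R$. We then show that each of them lies in a complex ball of immersion data whose radius does not depend on $R$.

\subsection{Setting}\label{ssc:setting}

Fix a pants decomposition with cuffs $\gamma_1,\dots,\gamma_{3g-3}$, and heights $H_j\in\{1,2\}$. For each pair of pants take a planar theta graph with edges of length $1$. For each cuff take a horizontal Euclidean cylinder of circumference $2$ and height $H_j$, with $\gamma_j$ as its middle circle. Gluing the cylinders isometrically to the graphs gives a flat structure on $S$, which we call the \emph{model}. Its charts $x_0+iy_0$ are defined up to sign and translation. The vertices of the graphs have cone angle $3\pi$, and we call them the \emph{zeros}.

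A function or form is \emph{odd} if it is defined in each flat chart and changes sign with the chart. Equivalently, it is anti-invariant on the double cover $\hat S\to S$, branched at the zeros, on which $dx_0$ and $dy_0$ are single-valued.

Let $\cZ$ be the real span of the following smooth closed odd $1$-forms, all of which vanish near the zeros.
\begin{itemize}
\item The \emph{twist form} of the $j$-th cylinder is $\chi(y_0)\,dy_0$, where $\chi$ has integral $1$ and compact support in the interior of that cylinder.
\item For the \emph{length form}, join two distinct zeros by an arc that crosses the $j$-th cylinder, and take the boundary of a thin neighbourhood of this arc. The cover $\hat S$ is trivial over this curve, so a bump form dual to the curve defines an odd form. Its period is $\pm2$ on $\gamma_j$, because both the direction and the sheet change between the two crossings. Its period on the other cuffs is $0$.
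\end{itemize}
Fix a norm on $\cZ_\C=\cZ\otimes\C$. For $\beta\in\cZ$ and large $R$, the closed forms
\begin{equation}\label{eq:flat}
dx=R\,dx_0,\qquad dy=R\,dy_0+\beta
\end{equation}
define a new flat structure. With $z=x+iy$, it is given by a holomorphic quadratic differential $dz^2$ with simple zeros. Let $\Delta_0$ be its flat Laplacian, and let $d$ be the flat distance to the zeros.

\begin{notation}
The form $\beta$ always ranges in a bounded subset of $\cZ$, and $R$ is large enough in terms of this subset. In this section the constants, including those implicit in $O(\cdot)$, depend only on the model.
\end{notation}

By \cite{Hi,Wo}, there is a smooth conformal metric $e^{2\vartheta}|dz|^2$ on $S$ such that, away from the zeros,
\begin{equation}\label{eq:sinh}
\Delta_0\vartheta=\sinh\vartheta\cosh\vartheta,\qquad\vartheta>0 .
\end{equation}
Then
\[
h=\cosh^2\!\vartheta\,dx^2+\sinh^2\!\vartheta\,dy^2,\qquad
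h^\star=\sinh^2\!\vartheta\,dx^2+\cosh^2\!\vartheta\,dy^2
\]
are smooth hyperbolic metrics on $S$. The identity $(S,h)\to(S,h^\star)$ is minimal Lagrangian, with datum $b=\diag(s,s^{-1})\in\Data_h$, where $s=\tanh\vartheta$. Put
\[
m=h+h^\star=\cosh 2\vartheta\,|dz|^2,\qquad p=\frac1{\tr b}=\tfrac12\tanh2\vartheta,\qquad w=\log p .
\]
These are smooth on $S$, and $h(b\,\cdot,\cdot)=p\,m$. Unless otherwise stated, norms, $\nabla$, $\Delta$ and the curvature $K$ refer to $m$.

The Christoffel symbols of $h$ in the coordinates $(x,y)$ are
\begin{equation}\label{eq:chr}
\Gamma^1_{11}=-\Gamma^1_{22}=s\vartheta_x,\quad \Gamma^1_{12}=s\vartheta_y,\quad
\Gamma^2_{22}=-\Gamma^2_{11}=\vartheta_y/s,\quad \Gamma^2_{12}=\vartheta_x/s .
\end{equation}
We use the following standard estimates (compare \cite{Mi,Wo}), which are proved in Appendix \ref{sec:app}.

\begin{lemma}[Uniform geometry]\label{lm:geom}
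\begin{itemize}
\item[(i)] On $\{d\geq1\}$ we have $e^{-CR}\leq\vartheta\leq Ce^{-d/2}$, and each flat derivative of $\log\vartheta$ of positive order is uniformly bounded.
\item[(ii)] Fix $r>0$. On a component of $\{d\leq r\}$, use a coordinate $\zeta$ with $dz^2=\zeta\,d\zeta^2$. Then $v=2\vartheta+\log|\zeta|$ and its derivatives are bounded, and $\vartheta$ is bounded below, by positive constants that may depend on $r$.
\end{itemize}
\end{lemma}

By this lemma and \eqref{eq:chr}, the metric $m$ has uniformly bounded geometry. Moreover, the tensors $h$, $\nabla^h-\nabla$ and $dw$ are uniformly bounded, together with their derivatives.

For a function $u$, the symmetric form $\cod(u)=u\,h-\nabla^hdu$ satisfies the Codazzi equation for $h$; see \cite[Section 3.3]{BMS}. Since $\Gamma^k_{11}+\Gamma^k_{22}=0$, we have
\begin{equation}\label{eq:trcod}
\tr_m\cod(u)=u-\Delta u .
\end{equation}

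\begin{lemma}[The weight $p$]\label{lm:p}
The function $V=1-\Delta p/p$ satisfies $V\geq4p^2$. Moreover,
\[
V+|\nabla V|+|K|\leq Cp^2,\qquad |\cod(p)|\leq Cp\,\big(|\nabla^2w|+p^2\big).
\]
\end{lemma}

\begin{proof}
Equation \eqref{eq:sinh} gives
\[
V=\tanh^22\vartheta+8(\vartheta_x^2+\vartheta_y^2)/\cosh^32\vartheta\geq4p^2 .
\]
On $\{d\le1\}$ the function $p$ is bounded below, so the upper bounds are clear there. On $\{d\geq1\}$, the function $\vartheta$ and its derivatives are $O(p)$. This bounds $V$, $\nabla V$ and $K=-\Delta_0\log\cosh2\vartheta/(2\cosh2\vartheta)$.

On the same set, \eqref{eq:chr} gives $\Gamma^1_{ij}=O(p^2)$, $\Gamma^2_{12}=w_x+O(p^2)$ and $\Gamma^2_{22}=w_y+O(p^2)$. So the $xy$ and $yy$ entries of
\[
\cod(p)/p=h-\nabla^hdw-dw^2
\]
are $-w_{xy}+O(p^2)$ and $-w_{yy}+O(p^2)$. The trace of this form is $V$ by \eqref{eq:trcod}, which bounds the remaining entry.
\end{proof}

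\subsection{A norm of Carleson type}

Define
\[
\cL f=\Delta f+2\langle\nabla w,\nabla f\rangle,\qquad Gf=p^{-1}(1-\Delta)^{-1}(pf).
\]
Then $G=(V-\cL)^{-1}$, and $G$ preserves positivity by the maximum principle.

\begin{lemma}[The Green operator]\label{lm:G}
We have $G(p^2)\leq1$, $G(1)\leq CR$ and $G(|\nabla^2w|^2)\leq C$. For every $C^2$ function $f$,
\begin{equation}\label{eq:key}
|G(\cL f)|\leq2\sup|f| .
\end{equation}
\end{lemma}

\begin{proof}
We have $G(V)=1$. This gives the first bound, and also \eqref{eq:key}, since $G(\cL f)=G(Vf)-f$. From $\Delta w+|\nabla w|^2=1-V$ and $w<0$ we get
\[
(V-\cL)(1-w)=1-Vw+|\nabla w|^2\geq1 .
\]
So $G(1)\leq1-w\leq CR$. Finally, Bochner's formula gives
\[
\tfrac12\cL|\nabla w|^2=|\nabla^2w|^2+K|\nabla w|^2-\langle\nabla w,\nabla V\rangle=|\nabla^2w|^2+O(p^2).
\]
Applying $G$ and \eqref{eq:key} gives the remaining bound.
\end{proof}

For a complex symmetric $2$-tensor $\Psi$ of class $C^{1,1/2}$, put
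\[
\|\Psi\|=\|\Psi\|_{C^{1,1/2}}+\sup_S\,G(|\Psi|^2)^{1/2}.
\]
This is a complete norm. Let $\det_m(\cdot,\cdot)$ be the polarization of the determinant with respect to $m$.

\begin{prop}[Uniform bilinear estimate]\label{pr:bil}
Let $f=-G\det_m(\Psi_1,\Psi_2)$ and $B(\Psi_1,\Psi_2)=p^{-1}\cod(pf)$. Then
\[
\|f\|_{C^{3,1/2}}+\|B(\Psi_1,\Psi_2)\|\leq C\,\|\Psi_1\|\,\|\Psi_2\| .
\]
\end{prop}

\begin{proof}
We may assume that $\Psi_1,\Psi_2$ are real and have norm $1$. Put $Q=|\Psi_1|^2+|\Psi_2|^2+p^2$, so that $GQ\leq C$. Then $|f|\leq C\,GQ\leq C$. Schauder estimates on balls of fixed radius, applied to
\[
\cL f=Vf+{\det}_m(\Psi_1,\Psi_2),
\]
give $\|f\|_{C^{3,1/2}}\leq C$. The same equation gives $|\cL f|+|\nabla\cL f|^2\leq CQ$.

Now we use the identities
\begin{align}
\tfrac12\cL(f^2)&=|\nabla f|^2+f\,\cL f,\label{eq:sq}\\
\tfrac12\cL|\nabla f|^2&=|\nabla^2f|^2+\langle\nabla f,\nabla\cL f\rangle+K|\nabla f|^2-2\nabla^2w(\nabla f,\nabla f).\notag
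\end{align}
By \eqref{eq:key}, the first one gives $G(|\nabla f|^2)\leq C$, and then the second one gives $G(|\nabla^2f|^2)\leq C$. Finally,
\[
B(\Psi_1,\Psi_2)=f\cod(p)/p-dw\otimes df-df\otimes dw-\nabla^hdf .
\]
This is bounded in $C^{1,1/2}$. By Lemma \ref{lm:p}, its square norm is at most $C(|\nabla^2w|^2+p^2+|\nabla f|^2+|\nabla^2f|^2)$. Each of these four terms has bounded image under $G$.
\end{proof}

\subsection{The linearized equation}

The linearization of the equations of $\Data_h$ at $b$ asks for a symmetric form $\psi$ that is Codazzi for $h$ and has $\tr_m\psi=0$. Away from the zeros, any traceless form can be written as
\begin{equation}\label{eq:psi}
\psi=s\,\big(2\alpha_1\,dx\,dy+\alpha_2\,(dy^2-dx^2)\big)
\end{equation}
for a unique odd $1$-form $\alpha=\alpha_1dx+\alpha_2dy$. By \eqref{eq:chr}, the Codazzi equations for $\psi$ are
\[
\partial_x(s\psi_{12})+\partial_y(s\psi_{22})=0,\qquad \partial_y(\psi_{12}/s)=\partial_x(\psi_{22}/s).
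\]
In terms of $\alpha$ they read
\begin{equation}\label{eq:harm}
d(s^2*\alpha)=0,\qquad d\alpha=0 .
\end{equation}

\begin{prop}[Uniform solutions of the linearized equation]\label{pr:lin}
For each $\eta\in\cZ_\C$ there is a smooth odd function $f_\eta$ on $\hat S$, linear in $\eta$, such that $\alpha=\eta+df_\eta$ solves \eqref{eq:harm}. The associated form $\psi_\eta$ is smooth on $S$, and
\[
\sup|f_\eta|+\|\psi_\eta/p\|\leq C|\eta| .
\]
\end{prop}

\begin{proof}
We may assume that $\eta$ is real and $|\eta|=1$. Near a zero, $\xi=\sqrt\zeta$ is a coordinate on $\hat S$, and $e^{-2\vartheta}=|\xi|^2e^{-v}$. So $s$ is smooth and positive on $\hat S$. Hodge theory with weight $s^2$ gives a solution $f=f_\eta$, which is unique once we require it to be odd.

\emph{Bound on $f$.} Let $\cL'=s^{-2}\Div(s^2\nabla\,\cdot\,)$, computed in the flat metric. In that metric $\eta$ and its derivatives are $O(1/R)$, so $\cL'f=O(1/R)$. By \eqref{eq:sinh} and Lemma \ref{lm:geom}, there is a constant $r\geq1$ such that
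\[
\cL'\log s\geq\frac{\Delta_0s}{s}=1-\frac{2(\vartheta_x^2+\vartheta_y^2)}{\cosh^2\vartheta}\geq\frac12\qquad\text{on }\{d\geq r\}.
\]
So $\pm f+(C/R)\log s$ are subsolutions there. Since $-CR\leq\log s\leq0$, the maximum principle gives
\[
\sup|f|\leq\sup_{\{d\leq r\}}|f|+C .
\]
On each disc of $\hat S$ that lies over $\{d\leq2r\}$, we have $d(s^2*df)=0$, and $f$ vanishes at the centre because it is odd. Harnack's inequality for the non-negative solutions $\sup|f|\pm f$ gives $|f|\leq(1-\delta)\sup|f|$ on $\{d\le r\}$, for a uniform $\delta>0$. Hence $\sup|f|\leq C$.

\emph{Local bounds on $\psi_\eta/p$.} On $\{d\geq1\}$ they follow from interior estimates for $f$. Near a zero, $\alpha^{1,0}=a(\xi)\,d\xi$ with $a$ uniformly bounded, and
\[
\psi_\eta=2s\,\Im(\alpha^{1,0}dz)=s\,\Im(a\,d\zeta^2).
\]
So $\psi_\eta$ is bounded there. For traceless forms the Codazzi equation is a Cauchy--Riemann system with smooth lower order terms. An isolated singularity of a bounded solution is removable. Thus $\psi_\eta$ is smooth, and it is uniformly bounded together with its derivatives.

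\emph{Bound on $G(|\psi_\eta/p|^2)$.} Let $\tilde f$ be the product of $f$ with a fixed cutoff that vanishes on $\{d\leq1\}$ and equals $1$ on $\{d\geq2\}$. Then $\tilde f^2$ is a function on $S$. On $\{d\geq1\}$ the coefficients of $\cL-\cL'$ are $O(p^2)$, so $|\cL\tilde f|\leq C(p^2+1/R)$. By \eqref{eq:sq} and Lemma \ref{lm:G}, we get $G(|\nabla\tilde f|^2)\leq C$. This concludes the proof, because $|\psi_\eta/p|^2\leq C(|\nabla\tilde f|^2+p^2+R^{-2})$.
\end{proof}

\subsection{The non-linear equation}

We can now solve the full equation.

\begin{prop}[A ball of data of uniform radius]\label{pr:ball}
There is $\epsilon_0>0$, depending only on the model, and a family $\phi_\eta\in\Data_h$ for $\eta\in\cZ_\C$, $|\eta|\leq\epsilon_0$, with the following properties. The family is continuous in the $C^1$ topology, $\phi_0=b$, and
\begin{equation}\label{eq:phi}
h(\phi_\eta\,\cdot,\cdot)=p\,m+\psi_\eta+\cod(u_\eta),\qquad |u_\eta|+|du_\eta|\leq Cp .
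\end{equation}
\end{prop}

\begin{proof}
By Propositions \ref{pr:bil} and \ref{pr:lin}, for $\epsilon_0$ small the contraction principle solves
\[
\Psi=\psi_\eta/p+B(\Psi,\Psi).
\]
The solution is continuous in $\eta$ and satisfies $\|\Psi\|\leq C|\eta|<1/2$. Put $u_\eta=-p\,G\det_m\Psi$, and define $\phi_\eta$ by \eqref{eq:phi}. Then $\phi_\eta$ is self-adjoint and Codazzi, and $h(\phi_\eta\,\cdot,\cdot)=p\,(m+\Psi)$ has positive real part.

By \eqref{eq:trcod}, $\tr_m\Psi=-\det_m\Psi$. Since $\det b=1$, we get
\[
\det\phi_\eta=1+\tr_m\Psi+{\det}_m\Psi=1 .
\]
This equation for $u_\eta\in C^{3,1/2}$ is strongly elliptic, because $\Re\phi_\eta>0$. So $u_\eta$ is smooth.
\end{proof}

\section{Computation of the monodromy}\label{sec:mon}

In this section we find the Fenchel--Nielsen coordinates of the monodromy of $\phi_\eta$, up to an error that tends to $0$ as $R\to\infty$. We then prove Theorem \ref{main:A}. From now on, error terms may depend on the bounded set in which $\beta$ ranges.

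\subsection{The flat connection of a datum}

Let $\phi\in\Data_h$. Let $(e_1,e_2)$ be a local oriented $h$-orthonormal frame, with coframe $(\theta^1,\theta^2)$ and connection form $\omega$, so that $d\theta^1=\omega\wedge\theta^2$ and $d\theta^2=-\omega\wedge\theta^1$. Put $\phi^k=h(\phi\,\cdot,e_k)$ and
\[
\cA=\frac12\begin{pmatrix}\phi^2&\phi^1+\omega\\ \phi^1-\omega&-\phi^2\end{pmatrix}.
\]
Rotating the frame changes $\cA$ by the gauge transformation that rotates by half the angle. So, given a spin structure, the operators $d+\cA$ define a connection on an $\SL_2(\C)$-bundle $E_\phi$.

\begin{lemma}[Monodromy as holonomy]\label{lm:conn}
The bundle $E_\phi$ is flat. Its holonomy in $\PSL_2(\C)$ is the monodromy of a minimizing immersion of $(S,h)$ with datum $\phi$ or $\bar\phi$, according to the orientation of $\HH^3$.
\end{lemma}

\begin{proof}
The equation $d\cA+\cA\wedge\cA=0$ amounts to
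\[
d\phi^1=\omega\wedge\phi^2,\qquad d\phi^2=-\omega\wedge\phi^1,\qquad d\omega=\phi^1\wedge\phi^2 .
\]
These are the Codazzi equation and $\det\phi=1$.

Solving $\Phi^{-1}d\Phi=\cA$ and projecting to $\SL_2(\C)/\mathrm{SU}(2)=\HH^3$ gives an equivariant map. Its differential is the Hermitian part of $\cA$, so it is an immersion with $b=\Re\phi$. The anti-Hermitian part of $\cA$ is the pulled-back Levi-Civita connection. It is the sum of the rotation $\omega$ about the normal and of the rotation with axis $\pm\Im\phi$. Hence $ba=\pm J\,\Im\phi$. Both $\phi$ and $\bar\phi$ lie in $\Data_h$, so Theorem \ref{th:BMS}(i) applies.
\end{proof}

We use the spin structure obtained by viewing $S$ as the boundary of a handlebody in $\R^3$ in which all cuffs bound discs. For this choice, the tangent frame of a cuff lifts to a path that does not close up.

\subsection{Fenchel--Nielsen coordinates}

In each pair of pants $P$ of the model, consider the three vertical segments through the midpoints of the edges of the theta graph. They cut $P$ into two hexagons. Choose one hexagon, and let $o_1,o_2,o_3$ be the midpoints of its sides that lie on the cuffs, in cyclic order. Each cuff now has one marked point from each of its two sides. Choose a path in the cuff joining them.

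Let $E$ be a flat $\SL_2(\C)$-bundle with loxodromic cuffs, and write $\mu_j=\mu(\gamma_j)$. Orient each boundary curve of $P$ so that $P$ lies on its left. Let $v_k\in E_{o_k}$ be an expanding eigenvector of the parallel transport around that curve. Let $[v_k,v_l]$ be the determinant, computed after parallel transport in the hexagon.

For the cuff $\gamma_j$, label the hexagons on its two sides cyclically so that $o_1,o_1'\in\gamma_j$. When the denominators do not vanish, put
\[
T_j=\frac{[v_2,v_3]}{[v_1,v_2][v_3,v_1]}\cdot\frac{[v'_2,v'_3]}{[v'_1,v'_2][v'_3,v'_1]}\cdot[v_1,v_1']^2 .
\]
The last determinant is computed along the chosen path. The number $T_j$ does not depend on the scaling of the eigenvectors.

\begin{lemma}[Coordinates]\label{lm:FN}
Consider flat bundles that have loxodromic cuffs and are irreducible on each pair of pants.
\begin{itemize}
\item[(i)] Each $T_j$ is defined and non-zero. The numbers $\mu_j,T_j$ determine the holonomy in $\PSL_2(\C)$ up to conjugation.
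\item[(ii)] One of the two Dehn twists along $\gamma_j$ multiplies $T_j$ by $\mu_j^{-2}$ and fixes the other coordinates.
\item[(iii)] On Fuchsian representations, $T_j$ is real and has a constant sign $\varsigma_j$.
\end{itemize}
\end{lemma}

\begin{proof}
By irreducibility, $v_1,v_2,v_3$ are pairwise independent. The vectors $v_1$ and $v_1'$ span the two eigenlines of $\gamma_j$. So $T_j\in\C^*$.

An irreducible representation of a pants group is determined by its three boundary traces. The gluing along $\gamma_j$ is then determined up to a matrix $\diag(c,c^{-1})$, which multiplies $T_j$ by $c^{\pm2}$ and fixes the other coordinates. This proves (i), and (ii) is the case $c=\mu_j^{\pm1}$. Part (iii) holds because Teichm\"uller space is connected.
\end{proof}

We now define linear counterparts of these coordinates for a closed odd form $\sigma$. Let $\Lambda_j(\sigma)$ be its integral along $\gamma_j$, in the direction of increasing $x_0$.

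At $o_k$, call a flat chart \emph{inward} if $y_0$ increases towards $P$. Let $I_{kl}(\sigma)$ be the integral of $\sigma$ from $o_k$ to $o_l$ along the arc of the boundary of the hexagon that contains one vertical side, starting in the inward chart at $o_k$. Continuing this chart along the arc gives the opposite of the inward chart at $o_l$, so $I_{kl}=I_{lk}$. Define $I_0(\sigma)$ in the same way, using the chosen path from $o_1$ to $o_1'$. Put
\[
\Pi_j=\tfrac12(I_{12}+I_{31}-I_{23})+\tfrac12(I'_{12}+I'_{31}-I'_{23})-I_0 .
\]
For a form that equals $\chi(y_0)dy_0$ on each cylinder, the first two terms are its integrals across the two halves of the $j$-th cylinder, and $I_0=0$. So $\Pi_j(dy_0)=H_j$, and $\Pi_j$ takes the value $\delta_{jk}$ on the $k$-th twist form. The $\Lambda_j$ vanish on the twist forms, and they take the values $\pm2\delta_{jk}$ on the length forms. Therefore $(\Lambda_j,\Pi_j)$ are linear coordinates on $\cZ$.

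\begin{prop}[Asymptotic monodromy]\label{pr:wkb}
Fix $\ell>0$ and let $\sigma=\beta+\eta$, with $|\eta|\leq\epsilon_0$. Suppose that $\Lambda_j(\beta)\geq\ell$ and $\Re\Lambda_j(\sigma)\geq\ell$ for all $j$. As $R\to\infty$, the coordinates of $E_{\phi_\eta}$ satisfy
\[
\mu_j=-\exp\big(\tfrac12\Lambda_j(\sigma)+o(1)\big),\qquad
T_j=\varsigma_j\exp\big(-RH_j-\Pi_j(\sigma)+o(1)\big),
\]
uniformly in $\eta$ and in $\beta$ in a bounded set.
\end{prop}

\begin{proof}
We work along the cuffs and the sides of the hexagons. There $d\geq\delta R$ for some $\delta>0$, so $p$ is exponentially small in $R$. These paths have flat length $O(R)$.

\emph{The connection is almost diagonal.} Use the frame $e_1=\partial_x/\cosh\vartheta$, $e_2=\partial_y/\sinh\vartheta$. Then $\omega=\vartheta_x\,dy-\vartheta_y\,dx$ and $\phi^1$ are $O(p)$. By \eqref{eq:psi} and \eqref{eq:phi}, with $u=u_\eta$,
\[
\phi^2=\cosh\vartheta\,dy+\frac{\eta+df_\eta}{\cosh\vartheta}+u\,\theta^2-d\big(du(e_2)\big)+du(\nabla^he_2).
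\]
Hence
\[
\phi^2=\Theta+dk+O(p^2),\qquad\text{where}\quad\Theta=R\,dy_0+\sigma,\quad k=f_\eta-du(e_2).
\]
The function $k$ is bounded and odd. After the gauge transformation $\diag(e^{-k/2},e^{k/2})$, the connection form becomes
\[
\tfrac12\diag(\Theta,-\Theta)+O(p).
\]
The error has integral $o(1)$ along our paths. Since $k$ is odd, passing to the opposite flat chart still exchanges the two basis vectors $\varepsilon_1,\varepsilon_2$, up to sign.

\emph{Eigenvalues.} Along a cuff, $\Theta=\sigma$ has bounded total variation, and our frame is homotopic to the tangent frame. By our choice of spin structure, the parallel transport around $\gamma_j$, in an inward chart and with the boundary orientation, is
\[
-\diag\big(e^{-\Lambda_j(\sigma)/2},e^{\Lambda_j(\sigma)/2}\big)+o(1).
\]
This gives $\mu_j$. It also shows that we can take $v_k=\varepsilon_2+o(1)$ in the inward chart at $o_k$.

\emph{Determinants.} Let $v$ be the parallel transport of $v_k$ along the path that defines $I_{kl}$. The vector $\tilde v=e^{-\int\Theta/2}v$ solves
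\[
d\tilde v=\big(\diag(-\Theta,0)+O(p)\big)\tilde v .
\]
Since $dy_0\geq0$ along the path, $\Re\int\Theta$ is uniformly bounded below on all subarcs. So the equation without the error term has a uniformly bounded forward propagator, which fixes $\varepsilon_2$. Gr\"onwall's inequality gives $\tilde v=\varepsilon_2+o(1)$ at $o_l$. In the chart reached there, $v_l=\pm\varepsilon_1+o(1)$. Hence
\[
[v_k,v_l]=\pm\exp\big(\tfrac12I_{kl}(\Theta)+o(1)\big).
\]
In the same way $[v_1,v_1']=\pm\exp(\frac12I_0(\Theta)+o(1))$. Therefore $T_j=\pm\exp(-\Pi_j(\Theta)+o(1))$, and $\Pi_j(\Theta)=RH_j+\Pi_j(\sigma)$.

For $\eta=0$ the holonomy is Fuchsian, so the sign is $\varsigma_j$. The allowed values of $\eta$ form a convex set, on which the sign is constant by continuity.
\end{proof}

\subsection{Proof of the main theorem}\label{ssc:proofA}

We first check the obstructions, and then put the three steps together.

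\begin{proof}[Proof of Theorem \ref{main:A}]
Assume (i), and let $f$ be the minimizing immersion. The flat bundle of $\rho$ reduces to the $\mathrm{SO}(3)$-bundle $f^*T\HH^3\cong TS\oplus\R$. Its second Stiefel--Whitney class vanishes, so $\rho$ lifts.

By Theorem \ref{th:BMS}(i), $\rho$ has no fixed point. Suppose that it preserves a geodesic or a plane. The isometric involution with this fixed set commutes with $\rho$, so by uniqueness it fixes the image of $f$. As $f$ is an immersion, the fixed set is a plane. Then $f$ is the developing map of a hyperbolic structure on $S$, and $\rho$ is Fuchsian. This proves (ii).

Assume (ii). The Fuchsian case is Theorem \ref{th:BMS}(ii), so let $\rho$ be Zariski dense and fix a lift. Up to diffeomorphism there are finitely many pants decompositions and choices of heights. Fix one model for each. Choose $\epsilon\in(0,1)$ so that, in all these models,
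\[
|\Lambda_j(\eta)|,\ |\Pi_j(\eta)|\leq2\epsilon\ \text{ for all }j\quad\Longrightarrow\quad|\eta|\leq\epsilon_0 .
\]
Take the pants decomposition given by Proposition \ref{pr:pants} for this $\epsilon$, any heights $H_j\in\{1,2\}$, and the corresponding model.

Write $T_j(\rho)=\varsigma_je^{-\tau_j^0}$. Since $0<\Im L_j<\epsilon$, the integers $k$ for which $\Im(\tau^0_j+kL_j)$ is within $\epsilon$ of $2\pi\Z$ have bounded gaps. So for each large $R$ we can choose integers
\begin{equation}\label{eq:k}
k_j=RH_j/\Re L_j+O(1)
\end{equation}
such that
\[
T_j(\rho)\,\mu_j^{-2k_j}=\varsigma_j\,e^{-RH_j-\tau_j},\qquad |\Im\tau_j|<\epsilon,\qquad \Re\tau_j=O(1).
\]
By Lemma \ref{lm:FN}(ii), these are the coordinates $T_j$ of $\rho\circ(D_R)_*$, where $D_R$ is a product of $k_j$ Dehn twists along each $\gamma_j$.

Let $\beta\in\cZ$ have coordinates $(\Re L_j,\Re\tau_j)$, and let $\eta_0\in i\cZ$ have coordinates $(i\Im L_j,i\Im\tau_j)$. The form $\beta$ stays bounded as $R\to\infty$. Let $h$ be the hyperbolic metric associated with $R$ and $\beta$ in Section \ref{ssc:setting}.

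Fix $r>0$ smaller than $\epsilon$ and than each $\frac12\Re L_j$. Proposition \ref{pr:wkb} applies on the closed polydisc of radius $r$ about $\eta_0$. It says that the coordinates of $E_{\phi_\eta}$ are exactly
\[
-e^{\Lambda_j(\sigma')/2}\quad\text{and}\quad\varsigma_je^{-RH_j-\Pi_j(\sigma')},\qquad\text{where }\sigma'=\beta+\eta+e_R(\eta).
\]
Here $e_R$ is continuous, takes values in $\cZ_\C$, and tends uniformly to $0$. For large $R$, Brouwer's theorem gives a solution of $\eta=\eta_0-e_R(\eta)$ in the polydisc.

For this $\eta$, the bundle $E_{\phi_\eta}$ has the same coordinates as $\rho\circ(D_R)_*$. In particular it has the same cuff traces, so it is irreducible on each pair of pants. By Lemmas \ref{lm:FN}(i) and \ref{lm:conn}, $\rho\circ(D_R)_*\in\Omega_h$. Changing the marking, we conclude that $\rho\in\Omega_{h_R}$ for all large $R$, where $h_R=(D_R)_*h$.
\end{proof}

\section{The complexified functional}\label{sec:F}

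In this section we compute $\F_\C$ along the family $h_R$ just constructed, and deduce the two remaining theorems. We keep the notation of Section \ref{ssc:proofA}.

\begin{lemma}[Limit of the metrics and of the energy]\label{lm:limit}
As $R\to\infty$,
\[
R^{-2}h_R\to\lambda=\sum_j\frac{2H_j}{\Re L_j}\,\gamma_j,\qquad R^{-2}\,\F_\C(h_R,\rho)\to\sum_j2H_j .
\]
\end{lemma}

\begin{proof}
Let $c$ be a simple closed curve. We have $\ell_h(c)=O(R)$ and $\ell_h(\gamma_j)\leq2R+o(1)$. So
\[
\ell_{h_R}(c)=\ell_h(D_R^{-1}c)\leq2R\sum_jk_j\,i(c,\gamma_j)+O(R).
\]
On the other hand $h\geq dx^2$, so $\ell_h\geq R\,i(\cdot,\mathcal F)$, where $\mathcal F$ is the measured foliation $|dx_0|$. We have $i(\gamma_j,\mathcal F)=2$. The twisting inequality \cite[Lemma 4.2]{Iv} gives
\[
i(D_R^{-1}c,\mathcal F)\geq\sum_j(k_j-2)\,i(c,\gamma_j)\,i(\gamma_j,\mathcal F)-i(c,\mathcal F).
\]
Together with \eqref{eq:k}, this proves the first limit.

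For the second limit, we integrate the $h$-traces of the three terms of \eqref{eq:phi} against $\omega_h=\sinh\vartheta\cosh\vartheta\,dx\wedge dy$. The first term gives
\[
\int_S\cosh2\vartheta\,dx\wedge dy=\int_Sdx\wedge dy+2\int_Ss\,\omega_h=R^2\sum_j2H_j+O(R).
\]
With $\alpha=\eta+df_\eta$, the second term gives
\[
\int_S(1-s^2)\,dx\wedge\alpha=R\int_Sdx_0\wedge\eta+O(1)=O(R).
\]
Here we used Stokes' theorem on $\hat S$, the bounds on $\alpha$ and the exponential decay of $s$. The third term gives $2\int_Su_\eta\,\omega_h=O(1)$. The limit is real, so the possible conjugation in Lemma \ref{lm:conn} plays no role.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:B}]
The representation $\rho$ is Zariski dense and lifts, so Lemma \ref{lm:limit} applies. Let $\hat L_j=\ell_{\C,\gamma_j}(\rho)$. Then $\hat L_j\equiv L_j$ modulo $2\pi i$, so $\Im\hat L_j\neq0$, and
\[
\ell_{\C,\lambda}(\rho)=\sum_j2H_j+i\sum_j2H_j\,\frac{\Im\hat L_j}{\Re L_j}.
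\]
Take all heights equal to $1$, unless this makes the imaginary part vanish. In that case change $H_1$ to $2$. The metrics $h_R$ and the numbers $R^{-2}$, for large integers $R$, have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:C}]
We may assume that $U$ is open, connected and contained in quasi-Fuchsian space. Suppose that $U\subset\Omega_h$ for all $h$. Pick a non-Fuchsian $\rho\in U$, and let $h_n,t_n,\lambda$ be given by Theorem \ref{main:B}.

The functions $t_n\F_\C(h_n,\cdot)$ are holomorphic on $U$ and have positive real part. By Theorem \ref{th:BMS}(iii), they converge to $\ell_{\C,\lambda}$ on the Fuchsian points of $U$. These points form a maximal totally real submanifold. By Montel's theorem and the identity principle, the functions converge to $\ell_{\C,\lambda}$ on all of $U$. This contradicts Theorem \ref{main:B}.
\end{proof}

\section{Questions}\label{sec:q}

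\subsection{Embeddings}

Our immersions are built from a pants decomposition that may be very long in the target, and we have no control on their self-intersections.

\begin{question}
Does every quasi-Fuchsian manifold contain an embedded minimizing surface whose inclusion is a homotopy equivalence?
\end{question}

\subsection{The intersection of the sets $\Omega_h$}

Theorem \ref{main:A} gives the union of the sets $\Omega_h$. About their intersection, Theorem \ref{main:C} only says that no Fuchsian representation lies in its interior.

\begin{question}
Is $\bigcap_h\Omega_h$ equal to the Fuchsian locus?
\end{question}

\appendix

\section{On the sinh-Gordon equation}\label{sec:app}

Here we prove the estimates used in Section \ref{sec:deform}. After rescaling by $1/R$, the flat structures \eqref{eq:flat} converge to the model. So their diameter is at most $CR$, and each zero has a standard conical neighbourhood of radius at least $R/C$.

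\begin{proof}[Proof of Lemma \ref{lm:geom}]
On a flat disc of radius $r\leq1$, the function $\log\big(10r/(r^2-|z|^2)\big)$ is a supersolution of \eqref{eq:sinh} that blows up at the boundary. So $\vartheta\leq\log(10/r)$ on $\{d>r\}$.

On that set, \eqref{eq:sinh} is a linear equation $\Delta_0\vartheta=a\vartheta$ with a bounded coefficient $a\geq1$. Harnack's inequality and interior estimates bound each derivative of $\vartheta$ by a constant times $\vartheta$ on $\{d\geq2r\}$. This gives the bounds on the derivatives of $\log\vartheta$.

A point at distance $d\geq2$ from the zeros is the centre of an immersed flat disc of radius $d-1$ contained in $\{d\geq1\}$. Comparing $\vartheta$ on this disc with a radial solution of $\Delta_0u=u$ gives $\vartheta\leq Ce^{-d/2}$.

On a disc $\{d\leq r\}$ about a zero, the smooth function $v=2\vartheta+\log|\zeta|$ satisfies
\[
\Delta_\zeta v=\tfrac12\big(e^v-|\zeta|^2e^{-v}\big)\in\big[0,\tfrac12e^v\big].
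\]
Its boundary values are bounded above and below. Being subharmonic, $v$ is bounded above. Its Laplacian is then bounded, so $v$ is also bounded below. Interior estimates on a larger disc bound its derivatives.

In particular, $\vartheta\geq1$ on a disc of uniform radius about each zero. The gradient bound for $\log\vartheta$ now gives the lower bounds in (i) and (ii).
\end{proof}

\end{document}
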